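\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\jj}{\mathrm j}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Reconstruction for symplectic determinant laws]{An elementary proof of the reconstruction theorem for symplectic determinant laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

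\begin{abstract}
Moakher and Quast proved that a weak symplectic determinant law over an algebraically closed field of characteristic $\neq 2$ comes from a semisimple symplectic representation, unique up to symplectic conjugation. We give a short proof that starts from the definitions and uses only elementary algebra and the Jacobson density theorem. It includes a proof of Chenevier's reconstruction theorem in every characteristic, free of invariant theory and of the structure theory of Cayley--Hamilton algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite-dimensional semisimple representation of an algebra $R$ over an algebraically closed field $k$ is determined by its characteristic polynomials. The theory of pseudorepresentations asks which families of polynomials arise in this way. It began with the axioms for traces of Wiles \cite{Wil} and Taylor \cite{Tay}, which characterize traces of representations when the characteristic is zero or larger than the dimension (\cite{Tay}, \cite{Rou}). Chenevier \cite{Che} removed this restriction by working with \emph{determinant laws}, that is, homogeneous multiplicative polynomial laws $D\colon R\to k$ with $D(1)=1$. For algebras with involution, Moakher and Quast \cite{MQ} added a second law, which plays the role of the Pfaffian.

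\begin{definition*}[{\cite[Definition 3.6]{MQ}}]
Let $R$ be a $k$-algebra with a $k$-linear involution $*$, and let $R^+=\{x\in R\mid x^*=x\}$. A \emph{weak symplectic determinant law} of dimension $2d$ consists of a $*$-invariant determinant law $D\colon R\to k$ of degree $2d$ and a homogeneous polynomial law $P\colon R^+\to k$ of degree $d$, satisfying $P(1)=1$ and $P^2=D|_{R^+}$.
\end{definition*}

A symplectic representation $\rho$ has the associated law $(\det\circ\rho,\pf\circ\rho)$, in the notation fixed below. Our purpose is to give a simple proof of the converse, which is the reconstruction theorem of Moakher and Quast \cite[Theorem 1]{MQ}.

\begin{maintheorem}[Theorem \ref{thm:sp}]\label{main:sp}
Suppose that $k$ is algebraically closed of characteristic $\neq2$, and let $(R,*)$ be any $k$-algebra with involution. Every weak symplectic determinant law of dimension $2d$ on $(R,*)$ is associated to a semisimple symplectic representation $\rho\colon(R,*)\to(M_{2d}(k),\jj)$. Any two such representations are conjugate under $\Sp_{2d}(k)$.
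\end{maintheorem}

The proof in \cite[\S3.3]{MQ}, whose key idea is credited there to Procesi, starts from Chenevier's structure theorem for $R/\ker(D)$ \cite[Theorem 2.16]{Che}. It decomposes this algebra into factors of symplectic, orthogonal and unitary type, classifies the laws on each, and constructs a representation in each case. Chenevier's theorem in turn rests on the Cayley--Hamilton identity in $R/\ker(D)$. He obtains that identity from a theorem of Vaccarino \cite{Vac}, which relies on the work of Donkin \cite{Don} and Zubkov \cite{Zub} on matrix invariants. Earlier symplectic results in characteristic zero, formulated with traces, also use invariant theory (\cite{Pro}, \cite{Wei}).

Much of the difficulty of Theorem \ref{main:sp} thus lies in the following result of Chenevier \cite[Theorem 2.12]{Che}, so we prove it as well.

\begin{maintheorem}[Theorem \ref{thm:gl}]\label{main:gl}
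Over an algebraically closed field of any characteristic, every determinant law is the determinant of a semisimple representation, unique up to isomorphism.
\end{maintheorem}

The main simplification is that we never study $R/\ker(D)$. We find a \emph{single} simple module whose determinant divides $D$, and then divide and repeat. For this it is enough to know that the Cayley--Hamilton relations generate a \emph{proper} ideal. That fact is elementary: the derivative of $D$ at $1$ vanishes on the ideal, and if this derivative is zero, then $D$ is a $p$-th power.

The symplectic form is then found without classifying involutions. A nonzero self-dual semisimple module with no nonzero invariant alternating form has a commutative endomorphism ring. By density, some element of $R^+$ then acts as a projection of rank one, which the existence of $P$ forbids.

We treat only the reconstruction theorem. The results of \cite{MQ} over other base rings, and those on invariant algebras, are not reproved here.

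\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:gl} proves Theorem \ref{main:gl}. Section \ref{sec:sp} constructs the symplectic form and completes the proof of Theorem \ref{main:sp}.

\medskip
\noindent\textbf{Acknowledgements.} Several ingredients are borrowed. The trace identity \eqref{eq:trace} is known (see \cite[Lemma 1.12]{Che}), and our derivation of it imitates the textbook proof of the Cayley--Hamilton theorem by adjugate matrices. Differentiating a multiplicative form is a classical method in the theory of forms permitting composition, due to Schafer and McCrimmon (see \cite{McC}). Bounding the dimension of a simple module by density is a standard argument for algebraic algebras of bounded degree; compare \cite{Rou} and \cite[\S2]{Che}. The rank one obstruction is the one Moakher and Quast use for orthogonal factors \cite[Example 3.28]{MQ}. Lemma \ref{lem:bn} is the Brauer--Nesbitt theorem, and Lemma \ref{lem:conj} is the classical polar decomposition argument (see \cite[Chapter XI]{Gan} for the orthogonal case). Our contribution is the route through Lemmas \ref{lem:proper} and \ref{lem:factor}, together with the arrangement of Proposition \ref{prop:form} without cases.

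\medskip
\noindent\textbf{Notation.} The field $k$ is algebraically closed. Algebras are associative and unital, with no finiteness assumption, and modules are left modules. Whenever involutions appear, we assume that $2\in k^\times$.
\begin{enumerate}
\item For a finite-dimensional $R$-module $V$, we put $D_V(x)=\det(x\mid V)$.
\item We put $J=\left(\begin{smallmatrix}0&\id_d\\-\id_d&0\end{smallmatrix}\right)$ and $M^\jj=JM^\top J^{-1}$, so that $\Sp_{2d}(k)=\{g\mid g^\jj g=1\}$.
\item A \emph{symplectic representation} is an algebra homomorphism $\rho\colon R\to M_{2d}(k)$ with $\rho(x^*)=\rho(x)^\jj$. It is \emph{semisimple} if the $R$-module $k^{2d}$ is.
\item If $M^\jj=M$, then $MJ$ is alternating, and we put $\pf(M)=\Pf(MJ)/\Pf(J)$, where $\Pf$ is the Pfaffian. Thus $\pf(M)^2=\det(M)$. The sign $\Pf(J)=\pm1$, which is not written in \cite{MQ}, ensures that $\pf(1)=1$.
\end{enumerate}

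\section{Determinant laws over algebraically closed fields}\label{sec:gl}

In this section $R$ is a $k$-algebra and the characteristic of $k$ is arbitrary.

\subsection{Polynomial laws and semisimple modules}\label{sec:laws}

For a $k$-vector space $L$, let $\calO(L)$ be the ring of functions $L\to k$ that are polynomial on every finite-dimensional subspace. It is a domain: if $f(v)\neq0$ and $g(w)\neq0$, then $fg$ is nonzero on the span of $v$ and $w$.

A \emph{polynomial law} $F\colon L\to k$ is a family of maps $F_B\colon L\otimes_kB\to B$, natural in the commutative $k$-algebra $B$. By naturality, $F_B(\sum v_i\otimes b_i)$ is the value at $(b_i)$ of the polynomial $F_{k[t_1,\dots,t_r]}(\sum v_i\otimes t_i)$. Hence $F_k\in\calO(L)$, and since $k$ is infinite, $F_k$ determines $F$. It therefore suffices to work with functions.

\begin{definition}
A \emph{determinant} on $R$ is a function $D\in\calO(R)$ such that $D(1)=1$ and $D(xy)=D(x)D(y)$ for all $x,y\in R$.
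\end{definition}

The multiplicative polynomial $\lambda\mapsto D(\lambda\cdot1)$ is a monomial $\lambda^n$. So $D$ is homogeneous of degree $n$, and $D=1$ if $n=0$. The \emph{characteristic polynomial} $\chi_x(t)=D(t-x)$ of $x\in R$ is monic of degree $n$.

We use the Jacobson density theorem in the following form.

\begin{theorem}[{\cite[Chapter XVII, Theorem 3.2]{Lan}}]\label{thm:density}
Let $V$ be a semisimple $R$-module, possibly of infinite dimension, and let $f\colon V\to V$ be a $k$-linear map commuting with $\End_R(V)$. For any $v_1,\dots,v_m\in V$, there is $x\in R$ with $xv_i=f(v_i)$ for all $i$.
\end{theorem}

\begin{lemma}\label{lem:bn}
Finite-dimensional semisimple $R$-modules $V$ and $V'$ with $D_V=D_{V'}$ are isomorphic.
\end{lemma}

\begin{proof}
Let $S$ be a simple module. The projection of $V\oplus V'$ onto its $S$-isotypic component commutes with $\End_R(V\oplus V')$, so by density it is the action of some $x\in R$. The multiplicity of the root $1$ in $D_V(t-x)=D_{V'}(t-x)$ is then the dimension of the $S$-isotypic component of $V$, and also that of $V'$.
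\end{proof}

\subsection{The Cayley--Hamilton relations}

For a determinant $D$, let $I(D)$ be the two-sided ideal generated by the elements $\chi_x(x)$ for $x\in R$.

\begin{lemma}\label{lem:proper}
If $D$ has degree $n\geq1$, then $I(D)\neq R$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. For $z,y\in R$, let $\partial_z(y)$ be the coefficient of $s$ in the polynomial $D(z+sy)$. This directional derivative is linear in $y$. Put $T=\partial_1$. From $D(z+szy)=D(z)D(1+sy)=D(z+syz)$ we get
\begin{equation}\label{eq:adjugate}
\partial_z(zy)=D(z)T(y)=\partial_z(yz).
\end{equation}

Fix $x\in R$. Since $D$ is homogeneous of degree $n$, we can write
\[
\chi_x(t)=\sum_{i=0}^na_it^i,\qquad \partial_{t-x}(y)=\sum_{i=0}^{n-1}\varphi_i(y)t^i,
\]
with linear forms $\varphi_i$ on $R$. Set $\varphi_{-1}=\varphi_n=0$. Taking $z=t-x$ in \eqref{eq:adjugate} and comparing coefficients gives
\begin{equation}\label{eq:recursion}
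\varphi_{i-1}(y)-\varphi_i(xy)=a_iT(y)=\varphi_{i-1}(y)-\varphi_i(yx)\qquad(0\leq i\leq n).
\end{equation}
The case $i=n$ says that $\varphi_{n-1}=T$, and the case $i=n-1$ then gives $T(xy)=T(yx)$. Now replace $y$ by $x^iy$ in the first equality of \eqref{eq:recursion} and sum over $i$. The left side telescopes to zero, so
\begin{equation}\label{eq:trace}
T(\chi_x(x)y)=0.
\end{equation}
As $x$ and $y$ were arbitrary, $T(z\chi_x(x)y)=T(\chi_x(x)yz)=0$ for all $x,y,z\in R$. Thus $T$ vanishes on $I(D)$, and we are done if $T\neq0$.

If $T=0$, then \eqref{eq:recursion} gives
\[
\partial_{-x}(y)=\varphi_0(y)=\varphi_1(xy)=\dots=\varphi_n(x^ny)=0
\]
for all $x,y$. So on every finite-dimensional subspace, all partial derivatives of $D$ vanish. Since $D$ is not constant, $k$ has characteristic $p>0$. Since $k$ is perfect, $D$ is the $p$-th power of a polynomial on each such subspace. Hence $E(x)=D(x)^{1/p}$ is a determinant of degree $n/p$. The characteristic polynomials for $D$ are the $p$-th powers of those for $E$, so $I(D)\subseteq I(E)$, and $I(E)\neq R$ by induction.
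\end{proof}

\subsection{Reconstruction of determinants}

We now split off one simple module at a time.

\begin{lemma}\label{lem:factor}
Let $D$ be a determinant of degree $n$, and let $S$ be a simple $R$-module annihilated by $I(D)$. Then $\dim S\leq n$, and $D=D_SE$ for some determinant $E$.
\end{lemma}

\begin{proof}
Let $c\in\End_R(S)$ and $0\neq v\in S$. Since $S=Rv$, we have $cv=xv$ for some $x\in R$. As $c$ commutes with $x$, it follows that $\chi_x(c)v=\chi_x(x)v=0$. Hence $c-\lambda$ fails to be injective for some root $\lambda$ of $\chi_x$, and $c=\lambda$ by simplicity. Thus $\End_R(S)=k$.

For every $x\in R$, each eigenvalue of $x$ on $S$ is a root of $\chi_x$, because $\chi_x(x)S=0$. By density, any linearly independent $v_1,\dots,v_m\in S$ are eigenvectors of some $x_0\in R$ with distinct eigenvalues, so $m\leq n$. This proves that $\dim S\leq n$. From now on we take $m=\dim S$.

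Regard $\chi_x(t)$ and $\psi_x(t)=D_S(t-x)$ as monic polynomials $\chi,\psi\in\calO(R)[t]$, and divide with remainder:
\[
\chi=q\psi+r,\qquad \deg_tr<m.
\]
Let $\Delta\in\calO(R)$ be the discriminant of $\psi$. If $\Delta(x)\neq0$, then $r_x(t)$ vanishes at the $m$ distinct eigenvalues of $x$ on $S$, so $r_x=0$. Therefore $\Delta r=0$. Since $\Delta(x_0)\neq0$ and $\calO(R)$ is a domain, $r=0$.

Setting $E(x)=q_{-x}(0)$, we obtain $E\in\calO(R)$ with $D=D_SE$. Then $E(1)=1$ and
\[
D_S(x)D_S(y)\bigl(E(xy)-E(x)E(y)\bigr)=0.
\]
Since $\calO(R\times R)$ is a domain, $E$ is multiplicative.
\end{proof}

\begin{theorem}\label{thm:gl}
Every determinant $D$ of degree $n$ on $R$ equals $D_V$ for an $n$-dimensional semisimple $R$-module $V$, unique up to isomorphism.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{lem:bn}. For existence we use induction on $n$, taking $V=0$ when $n=0$. If $n\geq1$, then $I(D)$ lies in a maximal left ideal by Lemma \ref{lem:proper}. The quotient of $R$ by that left ideal is a simple module $S$ annihilated by $I(D)$. By Lemma \ref{lem:factor}, we have $D=D_SE$ with $E$ a determinant of degree $n-\dim S$. By induction $E=D_W$ with $W$ semisimple, and we take $V=S\oplus W$.
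\end{proof}

\section{Symplectic determinant laws over algebraically closed fields}\label{sec:sp}

In this section $(R,*)$ is a $k$-algebra with involution and $2\in k^\times$.

\subsection{Invariant alternating forms}

A bilinear form $b$ on an $R$-module $V$ is \emph{invariant} if $b(xv,w)=b(v,x^*w)$ for all $x\in R$ and $v,w\in V$. In that case the form $(v,w)\mapsto b(w,v)$ is also invariant, and so is $(v,w)\mapsto b(cv,w)$ for every $c\in\End_R(V)$.

We call a finite-dimensional module \emph{symplectic} if it has a nondegenerate invariant alternating form. In a basis for which this form has matrix $J$, the action of $R$ is a symplectic representation.

\begin{proposition}\label{prop:form}
A finite-dimensional semisimple $R$-module $V$ is symplectic if and only if
\begin{enumerate}
\item[(a)] $D_V(x^*)=D_V(x)$ for all $x\in R$, and
\item[(b)] for all $x\in R^+$, every root of $D_V(t-x)$ has even multiplicity.
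\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are necessary, since $\det(M^\jj)=\det(M)$, and $\det(t-M)=\pf(t-M)^2$ when $M^\jj=M$.

For the converse we use induction on $\dim V$, and we may assume that $V\neq0$. It suffices to find one nonzero invariant alternating form on $V$. Indeed, its radical $U$ is a proper submodule, and a complementary submodule $W$ is symplectic. Then $V$ and $W$ satisfy (a) and (b), and cancelling $D_W$ in $D_V=D_WD_U$ shows that $U$ does too. By induction $U$ is symplectic, and hence so is $V=W\oplus U$.

Suppose that there is no such form. Then every invariant form $\beta$ on $V$ is symmetric, because $\beta(v,w)-\beta(w,v)$ is invariant and alternating. The dual space $V^\vee$, with the action $(x\ell)(v)=\ell(x^*v)$, is a semisimple module with determinant $D_V(x^*)$. By (a) and Lemma \ref{lem:bn}, we have $V\cong V^\vee$, so $V$ has a nondegenerate invariant form $b$. For $c\in\End_R(V)$, the symmetry of all invariant forms gives
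\[
b(cv,w)=b(cw,v)=b(v,cw).
\]
So every element of $\End_R(V)$ is self-adjoint for $b$. Since taking adjoints reverses products, $\End_R(V)$ is commutative.

Let $e\in\End_R(V)$ be a projection onto a simple submodule $S$. As $e$ is self-adjoint, the symmetric form $b$ is nondegenerate on $S$, so there is $v\in S$ with $b(v,v)=1$. The map
\[
\pi\colon V\to V,\qquad \pi(w)=b(v,w)v,
\]
is a self-adjoint projection of rank one. Every $c\in\End_R(V)$ commutes with $e$, so it preserves $S$ and acts on $S$ by a scalar, by Schur's lemma. Hence
\[
\pi(cw)=b(cv,w)v=b(v,w)cv=c\pi(w).
\]
By density, some $y\in R$ acts on $V$ as $\pi$. Since $\pi$ is self-adjoint, so does $y^*$, and so does $x=\frac12(y+y^*)\in R^+$. Then $1$ is a simple root of $D_V(t-x)$, which contradicts (b).
\end{proof}

\subsection{Reconstruction of symplectic determinant laws}

For uniqueness we need the following classical fact.

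\begin{lemma}\label{lem:conj}
Two symplectic representations $\rho,\rho'$ that are conjugate under $\GL_{2d}(k)$ are conjugate under $\Sp_{2d}(k)$.
\end{lemma}

\begin{proof}
Suppose that $g\rho(x)=\rho'(x)g$ for all $x$, with $g$ invertible. Applying $\jj$ to this equation for $x^*$ gives $\rho(x)g^\jj=g^\jj\rho'(x)$. So $c=g^\jj g$ commutes with $\rho(R)$, and $c^\jj=c$.

In each local factor of the finite-dimensional algebra $k[c]$, the unit $c$ has the form $\lambda(1+\nu)$ with $\lambda\in k^\times$ and $\nu$ nilpotent. There it has the square root $\sqrt\lambda\sum_i\binom{1/2}{i}\nu^i$, which makes sense because $\binom{1/2}{i}\in\mathbb Z[\frac12]$. Thus $c=s^2$ for some $s\in k[c]$. Like $c$, the matrix $s$ is invertible, is fixed by $\jj$, and commutes with $\rho(R)$. Hence $h=gs^{-1}$ conjugates $\rho$ to $\rho'$, and $h^\jj h=s^{-1}cs^{-1}=1$.
\end{proof}

\begin{theorem}\label{thm:sp}
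Let $(D,P)$ be a weak symplectic determinant law of dimension $2d$ on $(R,*)$. Then $(D,P)=(\det\circ\rho,\pf\circ\rho)$ for a semisimple symplectic representation $\rho\colon(R,*)\to(M_{2d}(k),\jj)$, which is unique up to $\Sp_{2d}(k)$-conjugacy.
\end{theorem}

\begin{proof}
By \S\ref{sec:laws}, it suffices to prove the equality for the underlying functions. Theorem \ref{thm:gl} gives a semisimple module $V$ of dimension $2d$ with $D=D_V$. Since $D$ is $*$-invariant and $D(t-x)=P(t-x)^2$ for $x\in R^+$, Proposition \ref{prop:form} shows that $V$ is symplectic. This gives a semisimple symplectic representation $\rho$ with $\det\circ\rho=D$. The elements $P$ and $\pf\circ\rho$ of the domain $\calO(R^+)$ have the same square, and both take the value $1$ at $1$. They are therefore equal. Uniqueness follows from Lemmas \ref{lem:bn} and \ref{lem:conj}.
\end{proof}

This completes the proof of Theorem \ref{main:sp}. Moakher and Quast also state their result as a bijection \cite[Theorem 3.30]{MQ}, and we recover that version too. They call a weak law a \emph{symplectic determinant law} if $\CH(P)\subseteq\ker(D)$. Here $\CH(P)$ is the two-sided ideal generated by the coefficients of the elements $P(t-x)|_{t=x}\in R[t_1,\dots,t_r]$, for $x=\sum t_ix_i$ with $x_i\in R^+$. The kernel $\ker(D)$ consists of those $z\in R$ such that $D_B(y+z\otimes b)=D_B(y)$ for all commutative $k$-algebras $B$, all $b\in B$ and all $y\in R\otimes_kB$.

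\begin{corollary}
Every weak symplectic determinant law over $k$ is a symplectic determinant law. Hence $\rho\mapsto(\det\circ\rho,\pf\circ\rho)$ is a bijection from $\Sp_{2d}(k)$-conjugacy classes of semisimple symplectic representations to symplectic determinant laws of dimension $2d$.
\end{corollary}

\begin{proof}
Write $(D,P)=(\det\circ\rho,\pf\circ\rho)$. Since $\ker(\rho)\subseteq\ker(D)$, it suffices to show that $\rho(\CH(P))=0$. This is the classical Cayley--Hamilton theorem for the Pfaffian, whose proof we recall. Let $M=M^\jj$ have entries in a commutative $k$-algebra, and write $\pf(t-M)=\sum a_it^i$. Expanding the Pfaffian of $(t-M)J$ along its rows gives a matrix polynomial $N=\sum N_it^i$ with $(t-M)N=\pf(t-M)\id$. Thus $a_i\id=N_{i-1}-MN_i$, where $N_{-1}=0$. Multiplying on the left by $M^i$ and summing gives $\sum a_iM^i=0$.
\end{proof}

\end{document}
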